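\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Strong field lensing by a small Randall--Sundrum black hole:\\ The correction due to the brane tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Small black holes on a Randall--Sundrum brane are usually treated as lenses with the five dimensional Schwarzschild metric, which neglects the brane tension. Here the strong field limit is carried to the next order in $\epsilon=r_H/l$, the ratio of the horizon radius to the AdS radius. The induced metric at this order is obtained in closed form from the five dimensional Einstein equations, with no adjustable parameters. It gives the deflection angle and the positions and magnifications of the relativistic images, for any alignment. At fixed mass, the critical impact parameter grows by a factor $1+0.977\epsilon$, and the magnification of the first relativistic image in standard lensing by a factor $1+8.19\epsilon$. The correction removes the degeneracy between the mass and the AdS radius.
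\end{abstract}

\section{Introduction}

Light passing near the photon sphere of a black hole can circle it many times, so that one source produces infinitely many relativistic images \cite{darwin}. They are described analytically by the strong field limit, in which the deflection angle for an impact parameter $b$ is \cite{bozza}
\begin{equation}
\alpha(b)\simeq-c_1\ln\left(\frac{b}{b_{ps}}-1\right)+c_2 .
\label{sfl}
\end{equation}
Eiroa and Torres \cite{eitor} applied this method to retrolensing, and Bozza and Mancini \cite{bozman} extended it to any position of the source. In every case the lens enters only through the three constants $b_{ps}$, $c_1$ and $c_2$.

In the Randall--Sundrum II model \cite{rs}, a brane of positive tension lies in a five dimensional bulk with AdS radius $l$. A black hole of mass $M$ on the brane is small when
\begin{equation}
\epsilon=\frac{r_H}{l}\ll1,\qquad r_H^2=\frac{8GMl}{3\pi},
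\label{rh}
\end{equation}
where $G$ is the four dimensional Newton constant. For $\epsilon\to0$, its geometry near the horizon is the five dimensional Schwarzschild (Tangherlini) one. With this metric, Eiroa \cite{eiroa} found
\begin{equation}
b_{ps}=2r_H,\qquad c_1=\frac1{\sqrt2},\qquad c_2=\frac{\ln32}{\sqrt2}-\pi ,
\label{zero}
\end{equation}
and calculated the relativistic images. Tsukamoto et al.\ \cite{tsuka} later treated the Tangherlini lens in other dimensions. Whisker \cite{whisker}, Bin-Nun \cite{binnun} and Nandi et al.\ \cite{nandi} considered other brane metrics, such as the tidal Reissner--Nordstr\"om one \cite{dmpr}. Those metrics are not derived from a regular bulk solution for a localized black hole. Keeton and Petters \cite{kp} used the linearized field of Garriga and Tanaka \cite{gt}, which does come from the bulk but does not hold at the photon sphere.

Localized black holes have been constructed numerically \cite{num}. The analytic work closest to the present one is that of Karasik, Sahabandu, Suranyi and Wijewardhana \cite{k1,k2}. They introduced the matched expansion in $\epsilon$, in which the tension enters at first order and the bulk cosmological constant at second order. In Ref.\ \cite{k2} they obtained a first order solution as an infinite sum of Legendre functions of the second kind. Each term is nonanalytic at the horizon, and they showed that the sum gives a $C^1$ metric with constant surface gravity. They did not study light propagation. To our knowledge, the terms of order $\epsilon$ in Eq.\ (\ref{zero}) have not been calculated.

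Those terms are the subject of this paper. In Sec.\ \ref{s2}, the first order problem is solved in a form that is smooth at the horizon and can be summed on the brane. The deflection angle and the main result, Eqs.\ (\ref{main})--(\ref{values}), are derived in Sec.\ \ref{s3}. The images are studied in Sec.\ \ref{s4} and compared with those of other lenses in Sec.\ \ref{s5}, and Sec.\ \ref{s6} contains the conclusions. As in Refs.\ \cite{k1,k2}, the family of small black holes is assumed to admit a matched asymptotic expansion. Terms of order $\epsilon^2$, possibly multiplied by logarithms, are dropped throughout. We set $c=1$.

\section{Metric of the lens}\label{s2}

\subsection{Field equations}

By reflection symmetry, only one side of the brane is needed. There $R_{ab}=-4g_{ab}/l^2$, and the extrinsic curvature of the brane equals $1/l$ times its induced metric. To first order in $\epsilon$ the bulk is Ricci flat. We write
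\begin{align}
ds^2=r_*^2(1-2\epsilon x\cos\chi)\Big[&-f(1+2\epsilon A)\,dt^2+(1+2\epsilon B)\frac{dx^2}{f}\nonumber\\
&+x^2(1+2\epsilon C)(d\chi^2+\sin^2\!\chi\,d\Omega^2)\Big],
\label{bulk}
\end{align}
with $f=1-x^{-2}$, $x\ge1$ and $0\le\chi\le\pi/2$. The functions $A$, $B$, $C$ depend on $x$ and $\chi$, and the length $r_*=r_H[1+O(\epsilon)]$ is fixed below. The brane is at $\chi=\pi/2$. The prefactor is the linearized warp factor and already supplies the required extrinsic curvature, so the junction conditions are
\begin{equation}
\partial_\chi A=\partial_\chi B=\partial_\chi C=0\qquad\text{at }\chi=\pi/2 .
\label{neu}
\end{equation}
The perturbation must be regular on the axis and on the horizon. It can grow at most linearly in $x$, since otherwise it would be large at $x\sim1/\epsilon$, where it has to match the Randall--Sundrum vacuum.

Every static perturbation with $SO(3)$ symmetry can be put in the form (\ref{bulk}). A gauge vector $\xi$ changes the traceless angular part by a multiple of $\sin\chi\,\partial_\chi(\xi^\chi/\sin\chi)$, and $g_{x\chi}$ by a multiple of $x^2\partial_x\xi^\chi+\partial_\chi\xi^x/f$. Two integrations in $\chi$, starting at $\pi/2$, remove both without moving the brane or the horizon.

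Let a prime denote $\partial_x$, let $\nabla^2$ be the Laplacian of the unit three-sphere, and put $\nu=f'/2f$. The traceless angular part of $R_{ab}=0$ and the equations $R_{x\chi}=0$, $R_{tt}=0$ and $G_{xx}=0$ become, in this order,
\begin{gather}
(\partial_\chi^2-\cot\chi\,\partial_\chi)(A+B+C)=0,\label{e0}\\
\partial_\chi\left[A'+2C'+\left(\nu-\frac1x\right)A-\left(\nu+\frac2x\right)B\right]=0,\label{e1}\\
(x^3fA')'+(A-B+3C)'+x\nabla^2A=2\cos\chi,\label{e2}\\
3xfA'+3\left(2x-\frac1x\right)C'+6(C-B)+\nabla^2(A+2C)=-\frac{6\cos\chi}{x}.\label{e3}
\end{gather}
No other equation is needed. Given these four, the radial Bianchi identity reads $\nu G^t_t+G^i_i/x=0$, with $i$ summed over the angles, while $R_{tt}=0$ reads $G^i_i=2G^t_t$. Hence $G^t_t=G^i_i=0$.

By Eqs.\ (\ref{neu}) and (\ref{e0}), $A+B+C$ depends only on $x$. The remaining gauge freedom $\xi^x(x)$, with $\xi^x(1)=0$, shifts it by $(x\xi^x)'/x$, so we can take $B=-A-C$. Static perturbations of the Tangherlini metric are known to reduce to one master equation \cite{kodama,k1}. A convenient form of it is obtained with $v=A+2C$, $z=2x^2-1$ and the operators
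\begin{gather*}
\mathcal D=4\partial_z(z^2-1)\partial_z=\frac1x\partial_x\,x(x^2-1)\partial_x,\qquad
\Box=\mathcal D+\nabla^2,\\
\mathcal L=\Box+8z\partial_z+8,\qquad T=2(z^2-1)\partial_z+z .
\end{gather*}
Direct differentiation shows that
\begin{equation}
\mathcal L\partial_z=\partial_z\Box,\qquad \Box T-T\mathcal L=24\partial_z,\qquad
Tx^{-m}=2(1-m)x^{2-m}+(2m-1)x^{-m}.
\label{ids}
\end{equation}
The bracket in Eq.\ (\ref{e1}) equals $\nu(3A+Tv)/2$, so $3A+Tv=\lambda(z)$ for some function $\lambda$. Eq.\ (\ref{e3}) then becomes $\mathcal Lv=-6\cos\chi/x+2\partial_z\lambda$. Eq.\ (\ref{e2}) is $\Box A+8\partial_zv=2\cos\chi/x$, which Eq.\ (\ref{ids}) reduces to $z\partial_z\lambda=0$. The Einstein equations are therefore equivalent to
\begin{equation}
\mathcal Lv=-\frac{6\cos\chi}{x},\qquad A=\frac{\lambda-Tv}{3},\qquad C=\frac{v-A}{2},\qquad B=-A-C,
\label{master}
\end{equation}
with $\lambda$ constant. The junction conditions reduce to $\partial_\chi v=0$ on the brane.

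\subsection{Regular solution}

For $j=0,1,\dots$, let $n=2j+1$. The functions $Y_j=\sin n\chi/\sin\chi$ are a complete orthogonal set obeying Eq.\ (\ref{neu}), with
\begin{equation}
\nabla^2Y_j=-(n^2-1)Y_j,\qquad \cos\chi=-\frac4\pi\sum_j\frac{(-1)^j}{n^2-4}Y_j .
\label{harm}
\end{equation}
For the radial dependence we use the transforms of the Legendre polynomials
\[
S_j(x)=\int_0^1\frac{P_j(1-2s^2)}{x+s}\,ds=\sum_{k\ge0}\frac{(-1)^kM_k}{x^{k+1}},\qquad
M_k=\int_0^1s^kP_j(1-2s^2)\,ds .
\]
The generating function of the $P_j$ gives $M_0=1/n$. In the variable $s$, the operator $\mathcal D$ is symmetric for the measure $s\,ds$ on $[0,1]$, and $P_j(1-2s^2)$ is an eigenfunction with eigenvalue $n^2-1$. Since $\mathcal Ds^k=k(k+2)s^k-k^2s^{k-2}$, pairing with $s^{k-1}$ gives $(k^2-n^2)M_k=(k-1)^2M_{k-2}$ for $k\ge1$, where the right side is zero for $k=1$. It follows that $(\mathcal D-n^2+1)S_j=-n/x$, and then
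\[
(\mathcal D-n^2+1)\left(x-\frac{S_j}{n}\right)=-(n^2-4)x .
\]
Together with Eq.\ (\ref{harm}), this shows that
\begin{equation}
\Psi=-\frac{96}{\pi}\sum_j\frac{(-1)^j}{(n^2-4)^2}\left(x-\frac{S_j(x)}{n}\right)Y_j(\chi)
\label{Psi}
\end{equation}
satisfies $\Box\Psi=-24x\cos\chi$. Using Eq.\ (\ref{ids}) and $\mathcal Lx^{-2}=0$, a solution of Eq.\ (\ref{master}) is
\begin{equation}
v=\partial_z\Psi+\frac{3}{\pi x^2},\qquad \lambda=-\frac6\pi .
\label{sol}
\end{equation}

Because $|P_j|\le1$, every derivative of $S_j$ is bounded on $x\ge1$ uniformly in $j$. The series (\ref{Psi}), its $x$ derivatives and their termwise angular Laplacians thus converge in $L^2$ on the hemisphere. Elliptic regularity for the Neumann problem $\nabla^2\Psi=-\mathcal D\Psi-24x\cos\chi$, applied repeatedly, makes $\Psi$ smooth up to the horizon, the axis and the brane. At $x=1$ one has $A-B=(3A+v)/2=\lambda/2$. The horizon is therefore smooth, with constant surface gravity
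\begin{equation}
\kappa=\frac{1}{r_*}\left(1-\frac{3\epsilon}{\pi}\right).
\label{kappa}
\end{equation}

The solution is also unique. For $j\ge1$, the homogeneous solutions of Eq.\ (\ref{master}) are $Y_j\,dQ_j/dz$, which diverges at the horizon, and $Y_j\,dP_j/dz$, for which $A$ grows as $x^{2j}$. Both are excluded. For $j=0$ they are $1/(z\pm1)$, and only the upper sign is regular. The only freedom left is thus in $\lambda$ and in the coefficient of $x^{-2}$ in Eq.\ (\ref{sol}). It corresponds to rescaling $t$ and $r_*$, which are fixed by the matching below.

\subsection{Induced metric}

On the brane $Y_j=(-1)^j$. As $\sum_j(n^2-4)^{-2}=\pi^2/64$,
\begin{equation}
\Psi=-\frac{3\pi}{2}x+\frac6\pi\int_0^1\frac{\rho(s)\,ds}{x+s},\qquad
\rho(s)=16\sum_j\frac{P_j(1-2s^2)}{n(n^2-4)^2}.
\label{Psib}
\end{equation}
The last sum follows from Dougall's expansion (Sec.\ 14.18 of Ref.\ \cite{dlmf}),
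\[
F(p)\equiv\sum_j\frac{nP_j(-w)}{n^2-p^2}=\frac{\pi P_{(p-1)/2}(w)}{4\cos(\pi p/2)},\qquad w=2s^2-1,
\]
because partial fractions give $\rho=F(0)-F(2)+\partial_pF(2)$. Let $\bar K$ and $\bar E$ be the complete elliptic integrals of modulus $\sqrt{1-s^2}$. Then $P_{-1/2}(w)=2\bar K/\pi$ and $P_{1/2}(w)=2(2\bar E-\bar K)/\pi$. The recurrence
\[
P_{\sigma+1}=wP_\sigma-\frac{1-w^2}{\sigma+1}\frac{dP_\sigma}{dw}
\]
can be differentiated in $\sigma$ at $\sigma=-1/2$, where $\partial_\sigma P_\sigma=0$ by the symmetry $P_\sigma=P_{-1-\sigma}$. This yields $\partial_\sigma P_\sigma|_{1/2}=2(wP_{-1/2}-P_{1/2})$. Hence $F(0)=\bar K/2$, $F(2)=\bar K/2-\bar E$ and $\partial_pF(2)=\bar E-s^2\bar K$, so that
\[
\rho=2\bar E-s^2\bar K .
\]

Let $W_k=\int_0^{\pi/2}\sin^k\!\phi\,d\phi$, so $W_0=\pi/2$, $W_1=1$ and $(k+2)W_{k+2}=(k+1)W_k$. The moments of the elliptic integrals are $\int_0^1s^k\bar K\,ds=W_k^2$ and $\int_0^1s^k\bar E\,ds=W_kW_{k+2}$ \cite{wan}. The $k$-th moment of $\rho$ is then $(k+3)W_{k+2}^2/(k+1)$, and Eqs.\ (\ref{sol}) and (\ref{Psib}) give
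\[
v=\frac{3}{2\pi}\sum_{m\ge1}(-1)^m\frac{mW_{m-1}^2}{x^m}=x\psi'-\psi,
\]
where
\begin{equation}
\psi(x)=\frac{3}{2\pi}\int_0^1\frac{E(\sqrt{1-s^2})}{x+s}\,ds=\sum_{m\ge1}\frac{\psi_m}{x^m},\qquad
\psi_m=\frac{3(-1)^{m+1}}{2\pi}W_{m-1}W_{m+1}.
\label{psi}
\end{equation}
These coefficients satisfy
\begin{equation}
\psi_1=\frac{3\pi}{16},\qquad\psi_2=-\frac1\pi,\qquad\psi_{m+2}=\frac{m(m+2)}{(m+1)(m+3)}\psi_m .
\label{rec}
\end{equation}
By Eqs.\ (\ref{ids}) and (\ref{rec}), $Tv=-6/\pi+\sum_m(3m+1)\psi_mx^{-m}$. Therefore $A=x\psi'-\psi/3$ and $C=-\psi/3$. With $h=-x\psi'$, the metric on the brane is
\begin{equation}
ds^2=r_*^2\left(1-\frac23\epsilon\psi\right)\left\{-f(1-2\epsilon h)\,dt^2+\left[1+2\epsilon(\psi+h)\right]\frac{dx^2}{f}+x^2d\Omega^2\right\}.
\label{brane}
\end{equation}

\subsection{Matching to the far field}

At distances much larger than $r_H$, the field is the linearized one \cite{gt,lin}. In isotropic coordinates on the brane it is
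\[
-g_{tt}=1-\frac{2GM}{r}\left(1+\frac43\Delta\right),\qquad
g_{ij}=\left[1+\frac{2GM}{r}\left(1+\frac23\Delta\right)\right]\delta_{ij}.
\]
Here $\Delta(r)/4\pi r$ has the Fourier transform $lK_0(pl)/[2pK_1(pl)]=l/2p-1/4p^2+\dots$, with $K_0$, $K_1$ modified Bessel functions. Thus $\Delta=l/\pi r-1/4+\dots$ for $r\ll l$. In terms of the areal radius $R$, for $r_H\ll R\ll l$,
\begin{equation}
-g_{tt}\simeq1-\frac{r_H^2}{R^2}-\frac{\pi\epsilon}{2}\frac{r_H}{R},\qquad
g_{RR}\simeq1+\frac{r_H^2}{R^2}+\frac{5\pi\epsilon}{8}\frac{r_H}{R}.
\label{far}
\end{equation}
Nonlinear corrections start at order $M^2\propto r_H^4$. They cannot produce terms proportional to $\epsilon$ or to $\epsilon r_H^2/R^2$, which are of order $M^{1/2}$ and $M^{3/2}$.

On the other hand, Eq.\ (\ref{brane}), with time $r_*t$ and $R=r_*x(1-\epsilon\psi/3)$, gives
\begin{equation}
-g_{tt}=1-\frac{r_*^2}{R^2}+\epsilon\left(-\frac\pi2\frac{r_*}{R}+\frac{14}{3\pi}\frac{r_*^2}{R^2}+\frac{5\pi}{32}\frac{r_*^3}{R^3}-\frac{32}{45\pi}\frac{r_*^4}{R^4}+\dots\right).
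\label{near}
\end{equation}
The constant terms agree, so the time is correctly normalized. The terms in $R^{-2}$ agree if
\begin{equation}
r_*=r_H\left(1+\frac{7\epsilon}{3\pi}\right).
\label{rstar}
\end{equation}

No freedom remains, and the result can be tested in three ways.
\begin{enumerate}
\item The $1/R$ terms of Eq.\ (\ref{far}) were not imposed. The first appears in Eq.\ (\ref{near}). For the second, Eq.\ (\ref{brane}) gives the coefficient $10\psi_1/3=5\pi/8$, as required.
\item By Eq.\ (\ref{kappa}), $\kappa r_H=1-16\epsilon/3\pi$. The mean of $v$ over the horizon is $-1/\pi$, from the term $j=0$, and this gives a total horizon area $\mathcal A=2\pi^2r_H^3(1+4\epsilon/\pi)$. The first law $dM=\kappa\,d\mathcal A/(8\pi Gl)$ is then satisfied.
\item This surface gravity and the $R^{-4}$ term of Eq.\ (\ref{near}) coincide with those that follow from the series of Ref.\ \cite{k2}, after the change $\epsilon\to-\epsilon$ indicated there for a brane of positive tension.
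\end{enumerate}

\section{Deflection angle}\label{s3}

Photons follow null geodesics of the metric (\ref{brane}), for which the conformal factor is irrelevant. This metric holds only for $R\ll l$. Beyond $R\sim l$, however, both it and the true metric are flat up to $O(\epsilon^2)$, and a ray sweeps an angle of order $b/l$ in that region. For $b\ll l$ the radial integral can therefore be extended to infinity.

With $y=\sqrt2/x$ and $a_m=2^{-m/2}\psi_m$, we have $\psi=\sum a_my^m$ and $h=\sum ma_my^m$. Since $W_{m-1}W_{m+1}\le W_{m-1}W_m=\pi/2m$,
\begin{equation}
|a_m|\le\frac{3}{4m}2^{-m/2},
\label{bound}
\end{equation}
which justifies the termwise operations below. The deflection angle is given by
\begin{equation}
\alpha+\pi=\sqrt2\int_0^{y_0}\frac{(1+\epsilon\psi)\,dy}{\sqrt{r_*^2/b^2-V(y)}},\qquad
V=\frac14y^2(2-y^2)(1-2\epsilon h),
\label{def}
\end{equation}
where $y_0$ is the turning point. The photon sphere is the maximum of $V$, at $y=1+O(\epsilon)$. Writing $\psi_{ps}=\sum a_m$ and $h_{ps}=\sum ma_m$, the maximum is $V_{ps}=(1-2\epsilon h_{ps})/4$, and so
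\begin{equation}
b_{ps}=2r_*(1+\epsilon h_{ps}).
\label{bps}
\end{equation}

An expansion of Eq.\ (\ref{def}) in $\epsilon$ at fixed $b$ would fail near $b_{ps}$, because $b_{ps}$ itself moves. We first change to the variable $q$ defined by $V(y)=V_{ps}q^2(2-q^2)$, which puts the photon sphere at $q=1$. The maximum is nondegenerate, so this change is smooth in $q$ and $\epsilon$. To first order,
\[
y=q+\epsilon\zeta(q),\qquad\zeta=\frac{q(2-q^2)}{2(1-q^2)}\sum_mma_m(q^m-1).
\]
With $\delta^2=1-b_{ps}^2/b^2$, Eq.\ (\ref{def}) becomes
\begin{equation}
\alpha+\pi=2\sqrt2\int_0^{\sqrt{1-\delta}}\frac{[1+\epsilon N(q)]\,dq}{\sqrt{(1-q^2)^2-\delta^2}},
\label{uniform}
\end{equation}
where $N=\psi+h_{ps}+d\zeta/dq$. In terms of $g_m=(1-q^m)/(1-q^2)$,
\begin{equation}
N(q)=\sum_ma_m\left\{\left[1+\frac{m(m+1)}{2}\right]q^m+\frac m2\left[1-\frac{d(qg_m)}{dq}\right]\right\}.
\label{N}
\end{equation}
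Eq.\ (\ref{uniform}) holds in the whole range $b_{ps}<b\ll l$. For $b\gg r_H$, where $N\simeq3a_1q$, it reduces to $\alpha\simeq3\pi r_H^2/4b^2+3GM/b$. This is the deflection by the field (\ref{far}), so Eq.\ (\ref{uniform}) joins onto the linearized theory.

For the strong field limit, write $N(q)=N(1)+[N(q)-N(1)]$. The constant part multiplies
\begin{equation}
2\sqrt2\int_0^{\sqrt{1-\delta}}\frac{dq}{\sqrt{(1-q^2)^2-\delta^2}}
=\frac{2\sqrt2}{\sqrt{1+\delta}}K\left(\sqrt{\frac{1-\delta}{1+\delta}}\right)
\simeq\frac1{\sqrt2}\ln\frac{64}{\delta^2},
\label{K}
\end{equation}
and the integral of the other part converges as $\delta\to0$. In the variable $u=1-q^2$, both integrals have the form $\int_\delta^1\varphi(u)(u^2-\delta^2)^{-1/2}du$, with $\varphi$ smooth at $u=0$. The linear term of $\varphi$ integrates to a multiple of $\sqrt{1-\delta^2}$, so the remainders are $O(\delta^2\ln\delta)$. Since $\delta^2\simeq2(b/b_{ps}-1)$, we obtain Eq.\ (\ref{sfl}) with
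\begin{equation}
\boxed{\;b_{ps}=2r_H(1+k_1\epsilon),\quad c_1=\frac{1+k_2\epsilon}{\sqrt2},\quad c_2=c_1(\ln32+k_3\epsilon)-\pi .\;}
\label{main}
\end{equation}
Here $k_1$ follows from Eqs.\ (\ref{rstar}) and (\ref{bps}), while
\[
k_2=N(1),\qquad k_3=4\int_0^1\frac{N(q)-N(1)}{1-q^2}\,dq .
\]

To evaluate these, note that $g_0=0$, $g_1=1/(1+q)$ and $g_{m+2}=g_m+q^m$. It follows that $d(qg_m)/dq=m^2/4$ at $q=1$, and that $I_m=\int_0^1g_m\,dq$ obeys
\[
I_0=0,\qquad I_1=\ln2,\qquad I_{m+2}=I_m+\frac1{m+1}.
\]
Likewise, $J_m=\int_0^1[m^2/4-d(qg_m)/dq](1-q^2)^{-1}dq$ obeys $J_0=0$, $J_1=-5/16$ and $J_{m+2}=J_m+(m+1)I_m$. By induction, $J_m=(m^2-1)I_m/4-m(m+4)/16$. Eq.\ (\ref{N}) then gives
\begin{align*}
k_2&=\sum_ma_m\left(1+m+\frac{m^2}{2}-\frac{m^3}{8}\right),\\
k_3&=\sum_ma_m\left[\frac{m^3-4m^2-5m-8}{2}I_m-\frac{m^2(m+4)}{8}\right].
\end{align*}
For any sequence $t_m$ of polynomial growth, Eq.\ (\ref{rec}) implies the telescoping identity
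\[
\sum_{m\ge1}a_m\left[t_m-\frac{m(m+2)}{2(m+1)(m+3)}t_{m+2}\right]=a_1t_1+a_2t_2 .
\]
We use it with $t_m=-m(m^2-1)/4$ for $k_2$, and with $t_m=m(m^2-1)(I_m-1/4)-m(m+1)$ for $k_3$. The three coefficients are finally
\begin{equation}
\begin{aligned}
k_1&=\frac{7}{3\pi}+h_{ps},\qquad\qquad k_2=\frac{3}{4\pi}+\psi_{ps}+\frac{h_{ps}}{4},\\
k_3&=\frac{3}{4\pi}-\frac{3\sqrt2\,\pi}{16}+\frac{h_{ps}}{4}+\sum_{m\ge1}\left(\frac m2-4\right)a_mI_m .
\end{aligned}
\label{ks}
\end{equation}
By Eq.\ (\ref{bound}) the series converge geometrically. Their sums are $\psi_{ps}\approx0.30837$, $h_{ps}\approx0.23383$ and $\sum(m/2-4)a_mI_m\approx-0.68937$, so
\begin{equation}
k_1\approx0.9766,\qquad k_2\approx0.6056,\qquad k_3\approx-1.2252 .
\label{values}
\end{equation}
In particular, $c_2\approx-0.691+0.618\epsilon$. Setting $\epsilon=0$ recovers Eq.\ (\ref{zero}).

\section{Positions and magnifications of the relativistic images}\label{s4}

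The lens geometry of Ref.\ \cite{bozman} is used in this section, as it covers standard lensing, retrolensing and the intermediate cases.

\subsection{Point source}

Let $D_{ol}$, $D_{ls}$ and $D_{os}$ be the observer--lens, lens--source and observer--source distances, with $D_{ol},D_{ls}\gg l$. Let $\gamma\in(0,\pi)$ be the angle at the lens between the source and the direction opposite to the observer. The rays that reach the observer have positive deflections $\alpha=2\pi i\pm\gamma$, with $i$ an integer. They lie near even multiples of $\pi$ in standard lensing ($\gamma\to0$), and near odd multiples in retrolensing ($\gamma\to\pi$).

Inverting Eq.\ (\ref{sfl}), the image with deflection $\alpha$ appears at an angular distance from the lens
\begin{equation}
\theta=\theta_{ps}(1+\eta),\qquad\theta_{ps}=\frac{2r_H}{D_{ol}}(1+k_1\epsilon),
\label{theta}
\end{equation}
where
\begin{equation}
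\eta=e^{(c_2-\alpha)/c_1}=32\exp\left[-\sqrt2(\alpha+\pi)(1-k_2\epsilon)+k_3\epsilon\right].
\label{eta}
\end{equation}
The rays in an interval $db$ leave the source within a solid angle $2\pi b\,db/D_{ls}^2$, and cover an area $2\pi D_{ol}^2\sin\gamma\,|d\alpha|$ at the observer. Dividing by the unlensed flux gives the magnification
\begin{equation}
\mu=\left(\frac{D_{os}}{D_{ol}D_{ls}}\right)^2\frac{b}{\sin\gamma}\left|\frac{db}{d\alpha}\right|
\simeq\left(\frac{D_{os}}{D_{ls}}\right)^2\frac{\theta_{ps}^2\,\eta}{c_1\sin\gamma}.
\label{mu}
\end{equation}
The strong field limit introduces a relative error $O(\eta\ln\eta)$ in $\mu$ and in $\theta-\theta_{ps}$. At $\epsilon=0$, $\eta\approx4.4\times10^{-3}$ for $\alpha=\pi$ and $\eta\approx5.2\times10^{-5}$ for $\alpha=2\pi$. If necessary, this error is removed by using Eq.\ (\ref{uniform}) in place of Eq.\ (\ref{sfl}).

\subsection{Extended source}

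For a source that subtends a small angle at the lens, $\eta$ is nearly constant across it. The factor $1/\sin\gamma$ in Eq.\ (\ref{mu}) is then replaced by its brightness weighted mean over the source. This mean is finite even on the axis, where the images merge into Einstein rings with radii given by Eq.\ (\ref{theta}). For a centered uniform disk of angular radius $\gamma_s$, seen from the lens, it equals $2/\gamma_s$. The mean does not depend on $\epsilon$, so the relative corrections are the same as for a point source.

\section{Comparison with other black hole lenses}\label{s5}

Let the superscript $0$ refer to the Tangherlini lens of Ref.\ \cite{eiroa}, with the same $M$, $l$ and distances. Eqs.\ (\ref{theta})--(\ref{mu}) give
\begin{align}
\ln\frac{\theta-\theta_{ps}}{\theta^0-\theta^0_{ps}}&=\epsilon\,\sigma_\theta,&
\sigma_\theta&=k_1+k_3+\sqrt2(\alpha+\pi)k_2,\\
\ln\frac{\mu}{\mu^0}&=\epsilon\,\sigma_\mu,&
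\sigma_\mu&=2k_1-k_2+k_3+\sqrt2(\alpha+\pi)k_2 .
\end{align}
For the first images at high alignment, the values are:
\begin{center}
\begin{tabular}{lccc}
\hline
Image & $\alpha$ & $\sigma_\theta$ & $\sigma_\mu$\\
\hline
First, retrolensing & $\pi$ & 5.13 & 5.50\\
First, standard lensing & $2\pi$ & 7.82 & 8.19\\
Second, retrolensing & $3\pi$ & 10.51 & 10.88\\
Second, standard lensing & $4\pi$ & 13.20 & 13.57\\
\hline
\end{tabular}
\end{center}
The tension moves every relativistic image outwards and makes it brighter. The effect is several times larger than $\epsilon$, because the change in $c_1$ accumulates with each turn. The values $r_H=10^{-3}$ mm and $l=0.1$ mm quoted in Ref.\ \cite{eiroa} correspond to $\epsilon=0.01$, for which the first standard image is about $8\%$ brighter.

The Tangherlini lens depends on $M$ and $l$ only through their product. At first order the two can be separated. In the strong field limit, the flux ratio of two images that differ by one turn is
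\begin{equation}
\mathcal R=e^{2\pi/c_1}=\exp\left[2\sqrt2\,\pi(1-k_2\epsilon)\right],
\end{equation}
independently of the distances and the alignment. As $k_2\ne0$, no Tangherlini lens of any mass reproduces it. The ratio $\mathcal R$ determines $\epsilon$, and $D_{ol}\theta_{ps}$ then determines $r_H$. From these, $l=r_H/\epsilon$ and $GM=3\pi\epsilon r_H/8$.

For the four dimensional Schwarzschild lens, $c_1=1$ and $e^{(c_2+\pi)/c_1}=216(7-4\sqrt3)\approx15.5$ \cite{bozza}. The corresponding values here are $(1+0.606\epsilon)/\sqrt2$ and $32(1-1.225\epsilon)$. Both move towards the Schwarzschild ones as the black hole grows. The shift of the critical impact parameter does not depend on $l$, since
\begin{equation}
b_{ps}=2r_H+\frac{16k_1}{3\pi}GM\approx2r_H+1.658\,GM .
\end{equation}

One might instead model the transition between the two regimes with the tidal Reissner--Nordstr\"om metric, $-g_{tt}=1/g_{RR}=1-2GM/R-r_H^2/R^2$. This gives $b_{ps}\simeq2r_H+2\sqrt2\,GM$, which overestimates the shift by about $70\%$. No other choice of its two parameters reproduces the metric (\ref{brane}), for which $g_{tt}g_{RR}\ne-1$ at order $\epsilon$.

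\section{Conclusions}\label{s6}

The strong field lensing by a small Randall--Sundrum black hole has been calculated one order beyond the five dimensional Schwarzschild approximation. At this order the regular bulk perturbation is unique, and the metric on the brane is expressed through the single function (\ref{psi}). The deflection angle is given by Eq.\ (\ref{uniform}) from the photon sphere out to the region where linearized gravity applies. Its strong field coefficients are given by Eqs.\ (\ref{main})--(\ref{values}). The brane tension enlarges the shadow, brightens the relativistic images, and makes their flux ratios depend on $r_H/l$.

The first order coefficients are exact, but the terms of second order have not been calculated or bounded, so the results do not extend to $r_H\sim l$. They also rest on geometrical optics, which requires wavelengths much shorter than $r_H$. The images of such small lenses are far too faint for present instruments, and the separate determination of $M$ and $l$ is for now a matter of principle. The metric (\ref{brane}) can also be used to find the corresponding corrections to the absorption, quasinormal modes and Hawking emission of fields on the brane.

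\end{document}
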